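\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
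\newcommand{\sE}{\mathcal E}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sY}{\mathcal Y}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Tate--Shafarevich groups of Lagrangian fibrations of OG10 type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Tate--Shafarevich group of every Lagrangian fibration of a hyperk\"ahler manifold of OG10 type. The answer is an explicit presentation in terms of the Hodge classes of square at most four in a lattice of rank $22$. For the intermediate Jacobian fibration of a smooth cubic fourfold, this removes the genericity hypothesis from a theorem of Dutta, Mattei and Shinder. We find that the group can have infinitely many connected components, and that its group of components can have torsion.
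\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon M\to B=\bbP^n$ be a Lagrangian fibration of a compact hyperk\"ahler manifold. The symplectic form turns a local $1$-form on $B$ into a vertical vector field on $M$. The flows of these fields make up the relative Albanese sheaf $\sA_{M/B}$, which thus sits in a sequence
\begin{equation}\label{eq:exp}
0\to\Gamma\to\Omega^1_B\to\sA_{M/B}\to0 .
\end{equation}
The Tate--Shafarevich group $\Sha(M/B)=\rH^1(B,\sA_{M/B})$ classifies the ways of regluing $M$ by such flows. It contains the image $\Sha^0(M/B)$ of $\rH^1(B,\Omega^1_B)\simeq\bbC$, whose elements give deformations of $M$. The quotient is the group of components $\rH^2(B,\Gamma)$.

The case of an elliptic K3 surface with fiber class $\eta$ suggests what to look for. The algebraic $(-2)$-classes in $\eta^\perp/\Z\eta$ span a root lattice $V$, which records the reducible fibers. The Leray spectral sequence identifies the group of components with the finite group $\Coker(\eta^\perp/\Z\eta\to V^\vee)$. So the whole Tate--Shafarevich group can be read off from a Hodge lattice and its short vectors.

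Dutta, Mattei and Shinder \cite{DMS} studied the OG10 fibration that compactifies the intermediate Jacobians of the hyperplane sections of a smooth cubic fourfold $X$ \cite{LSV,Sac}. Their main theorem gives
\begin{equation}\label{eq:DMS}
\rH^0(B,\sA_{M/B})\simeq\rH^{2,2}(X,\Z)_{\pr},\qquad
\Sha(M/B)\simeq\Br_{\an}(\rH^4(X,\Z)_{\pr}),
\end{equation}
provided that $X$ contains no plane and no cubic scroll. For the other smooth cubics they compute $\rH^0(B,\sA_{M/B})$ and $\Sha^0(M/B)$, while the group of components remains an undetermined term in \cite[Theorem 3.21]{DMS}. We compute the whole group for all smooth cubics, and in fact for all Lagrangian fibrations of OG10 type.

\subsection{The Tate--Shafarevich group and short vectors}

\begin{definition}\label{def:F}
Let $N$ be a positive definite lattice with a $\Q$-valued form. Put $R(N)=\{v\in N: v^2\le4\}$. Let $F(N)$ be the group of functions $\varphi\colon R(N)\to\Z$ such that
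\[
\varphi(u)+\varphi(v)+\varphi(w)=0\quad\text{whenever } u+v+w=0,\text{ unless } u^2=v^2=w^2=4 .
\]
\end{definition}

Since $0\in R(N)$, these functions are odd. Now let $M$ be of OG10 type, and let $\eta\in\rH^2(M,\Z)$ be the primitive class on the ray of $f^*\sO(1)$. Give the Hodge structure $L=\eta^\perp/\Z\eta$ the negative of the Beauville--Bogomolov--Fujiki form. Let $N\subset L^\vee$ be the lattice of Hodge classes in the dual of $L$, and write $R=R(N)$. Pairing with elements of $R$ defines a map $L\to F(N)$, whose kernel we denote by $R^\perp$.

\begin{alphtheorem}\label{thm:A}
For every Lagrangian fibration $f\colon M\to B=\bbP^5$ of a hyperk\"ahler manifold of OG10 type,
\begin{gather*}
\rH^0(B,\sA_{M/B})\simeq R^\perp\cap N,\qquad \Sha^0(M/B)\simeq\Br_{\an}(R^\perp),\\
\Sha(M/B)/\Sha^0(M/B)\simeq\Coker\big(L\to F(N)\big).
\end{gather*}
Consequently $\Sha(M/B)\simeq\Coker\big(L\to\rH^{0,2}(M)\oplus F(N)\big)$.
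\end{alphtheorem}

\subsection{Smooth cubic fourfolds}

For a smooth cubic fourfold $X$ the answer has a geometric form. Let $F_{\mathrm{pl}}(X)$ be the group of integer-valued functions on the set of planes in $X$ that sum to zero on any three distinct planes lying in a common $\bbP^3$. Let $s(X)$ be the number of hyperplane sections $Y$ that contain no plane and are not $\Q$-factorial. We will see that $s(X)$ is finite, and that each such $Y$ has $\Cl(Y)/\Pic(Y)\simeq\Z$, generated by a cone over a twisted cubic. Intersecting with the planes and with these generators defines a map
\[
\rH^4(X,\Z)_{\pr}\to F(X):=F_{\mathrm{pl}}(X)\oplus\Z^{s(X)} .
\]

\begin{alphtheorem}\label{thm:B}
Let $X$ be any smooth cubic fourfold and let $f\colon M\to B$ be an associated OG10 fibration. There is a canonical isomorphism
\[
\Sha(M/B)\simeq\Coker\big(\rH^4(X,\Z)_{\pr}\to\rH^{1,3}(X)\oplus F(X)\big).
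\]
In particular there is an exact sequence
\[
0\to\rH^0(B,\sA_{M/B})\to\rH^{2,2}(X,\Z)_{\pr}\to F(X)\to\Sha(M/B)\to\Br_{\an}(\rH^4(X,\Z)_{\pr})\to0 .
\]
\end{alphtheorem}

The isomorphisms \eqref{eq:DMS} are the case $F(X)=0$. The next statement shows how they change for special cubics.

\begin{alphcorollary}\label{cor:C}
For a smooth cubic fourfold $X$ with hyperplane class $h$, write $\pi_0(X)=\Sha(M/B)/\Sha^0(M/B)$.
\begin{enumerate}
\item For a very general $X$ containing a plane, the map from $\Sha(M/B)$ to the Brauer group has kernel $\Z/8$. For a very general $X$ containing a cubic scroll, the kernel is $\Z/4$.
\item If $\rk\rH^{2,2}(X,\Z)\le3$, then $\pi_0(X)=0$ with one exception: if $\rH^{2,2}(X,\Z)\simeq\Z h^2\oplus A_2(2)$, then $\pi_0(X)\simeq\Z$.
\item Let $N$ be an even positive definite lattice of rank at most $10$, with no vectors of square $2$ and with $s$ pairs of vectors of square $4$. Then $\pi_0(X)\simeq\Coker(N^\vee\to\Z^s)$ for some smooth $X$. For example, the groups $\Z$, $\Z^{112}$ and $\Z/2$ occur.
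\end{enumerate}
\end{alphcorollary}

The proof of Theorem \ref{thm:A} has three parts.
\begin{enumerate}
\item \emph{Models.} The sheaf $\sA_{M/B}$ depends only on $L$. It can therefore be computed either on a cubic fourfold with simple singularities or on a K3 surface of degree two.
\item \emph{Local relations.} We describe the linear functionals on the class group of any hyperplane section of such a cubic. The tool is the theory of minuscule weights, applied to a cubic surface with du Val singularities.
\item \emph{Gluing.} On a smooth cubic, a class of square $4$ is supported on exactly one hyperplane section. Three such classes with sum zero need not share a hyperplane, which explains the exception in Definition \ref{def:F}. We pass to singular cubics by deformation.
\end{enumerate}

\subsection{Comparison to other works}

\subsubsection*{Tate--Shafarevich groups}
Markman \cite[\S7]{Mar14} introduced these groups for Beauville--Mukai systems, and Huybrechts and Mattei \cite{HM} study an algebraic counterpart for primitive polarizations. The general theory is due to Abasheva and Rogov \cite{AR,Aba}. They describe $\Sha^0$ up to isogeny and identify $(\Sha/\Sha^0)\otimes\Q$ with $\rH^2(B,\rR^1f_*\Q)$. Our use of the Leray spectral sequence follows \cite{Mar14,DMS}; the new input is the computation of its term of global sections. For periods of smooth cubics, the reduction to twists of intermediate Jacobian fibrations appears in \cite[\S1.3]{DMS} and in the work of Hartlieb and Shah \cite{HS}.

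\subsubsection*{Cubic threefolds and short vectors}
Marquand and Viktorova \cite{MV} proved that a cubic threefold with isolated singularities fails to be $\Q$-factorial exactly when it contains a plane or a cubic scroll. Lemma \ref{lem:types} uses their method of projecting from a singular point. Class groups of terminal del Pezzo threefolds are studied through the root system of a surface section in \cite{KP}. Lemma \ref{lem:smooth} uses the Gorenstein ideal of a Hodge class, a standard device of Noether--Lefschetz theory \cite{Otw}. The nonzero squares $2/3$, $2$, $8/3$, $4$ in $R$ match the four types of wall divisors found by Mongardi and Onorati \cite{MO}, although we do not use that classification.

\subsubsection*{Degenerations}
Sacc\`a \cite{Sac} compactified the intermediate Jacobian fibration of mildly singular cubics, such as one-nodal ones. Proposition \ref{prop:model} combines her argument with the specialization technique of \cite{MM,KLSV}.

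\subsection{Organization of the paper}
Background is collected in \S\ref{sec:prelim}. Single hyperplane sections are treated in \S\ref{sec:local}, and their universal family in \S\ref{sec:global}. K3 surfaces of degree two are the subject of \S\ref{sec:K3}. The three results above are proved in \S\ref{sec:twists}.

\subsection*{Notation and conventions}
All sheaves are taken in the analytic topology. For an integral Hodge structure $H$ of K3 type and weight $2k$, we put $\Br_{\an}(H)=\Coker(H\to H^{k-1,k+1})$. Tate twists are omitted. A \emph{root} is a vector of square $2$, and $U$ is the hyperbolic plane. A \emph{cubic cone} is a surface in $\bbP^4$ that is a cone over a twisted cubic. As in \cite{DMS}, a sheaf on $B$ is \emph{tcf} if it equals the pushforward of its restriction to every dense Zariski open subset.

\section{Preliminaries}\label{sec:prelim}

This section contains a lemma on short vectors, followed by the facts we need on periods of cubics and on the Albanese sheaf.

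\subsection{Short vectors modulo roots}\label{sec:roots}

Let $N$ be as in Definition \ref{def:F}. Let $V\subset N$ be spanned by roots that have integral products with all of $N$. Fix positive roots in $V$, and let $W$ be the Weyl group. Write $u=\ol u+u_V$ with $u_V\in V_\Q$ and $\ol u\perp V$. Call $u\in N$ \emph{reduced} if $u\cdot r\in\{0,1\}$ for all positive roots $r\in V$. We use two standard facts on dominant and minuscule weights \cite{Bou}.
\begin{itemize}
\item[(R1)] Each coset of $V$ contains exactly one reduced vector. Its $W$-orbit is the set of shortest vectors in the coset, and these are characterized by $|u\cdot r|\le1$ for all roots $r\in V$. In particular, a difference of two reduced vectors is shortest in its coset.
\item[(R2)] If $u,u'$ are reduced, then $u_V\cdot u'_V\ge0$. The inequality is strict if $u_V$ and $u'_V$ have nonzero components in a common irreducible summand of $V$.
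\end{itemize}

\begin{lemma}\label{lem:roots}
Suppose that $V$ contains all roots of $N$. Let $\ol R$ be the image of $R=R(N)$ in $N/V$. Let $F^0\subset F(N)_\Q$ be the space of functions vanishing on the roots. Then $F(N)_\Q=F^0\oplus V_\Q$. Every $\varphi\in F^0$ factors through $\ol R$, and
\[
\varphi(u)+\varphi(v)+\varphi(w)=0\quad\text{if } u,v,w\in R,\quad u+v+w\in V,\quad u^2<4 .
\]
\end{lemma}

\begin{proof}
By induction on the height, a function in $F(N)_\Q$ is linear on the roots. This gives the direct sum.

Let $\varphi\in F^0$. If $u\in R$ and $u\cdot r\ge1$ for a root $r$, then $u-r\in R$ and $\varphi(u-r)=\varphi(u)$. Such a step shortens $u$ when $u\cdot r\ge2$, and is a reflection when $u\cdot r=1$. By (R1), these steps lead from $u$ to the reduced vector in its coset. Hence $\varphi$ factors through $\ol R$.

For the last claim we may therefore assume that $u$ and $-v$ are reduced. Then $u+v$ is shortest in $-w+V$, so it lies in $R$. The defining relation applies to $u$, $v$, $-u-v$.
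\end{proof}

\subsection{Cubic fourfolds with simple singularities}\label{sec:periods}

For a smooth cubic fourfold $X$, put
\[
L=\rH^4(X,\Z)_{\pr}\simeq E_8^{2}\oplus U^{2}\oplus A_2,\qquad L^\vee=\rH^4(X,\Z)/\Z h^2 .
\]
We have $L^\vee/L\simeq\Z/3$. Squares lie in $2\Z$ on $L$, and in $2/3+2\Z$ on the other two cosets. A plane has self-intersection $3$ in $X$, hence square $8/3$ in $L^\vee$. Two distinct planes have intersection number $0$, $1$ or $-1$ according as they are disjoint, meet in a point, or meet in a line. A cubic scroll has self-intersection $7$, hence square $4$ in $L^\vee$. The same holds for a cubic cone, since it deforms to a scroll together with $X$. Hassett's divisors $\sC_8$ and $\sC_{12}$ are irreducible, and their general members contain a plane and a cubic scroll, respectively \cite{Has}.

Now let $X$ have at worst simple (ADE) singularities. Let $T$ be a small neighborhood of $X$ in the space of cubics, let $X'$ be a smooth member of $T$, and put $L=\rH^4(X',\Z)_{\pr}$. The vanishing cycles span a root lattice $V=\bigoplus_{x\in\Sing X}V_x\subset L$. The local monodromy group is its Weyl group $W$. Collapsing the Milnor fibers gives a map $c\colon X'\to X$, and $\rH_4(X,\Z)/\Z h^2=L^\vee/V$. Moreover $X$ is a rational homology manifold, with $\rH^4(X,\Q)=V^\perp\subset\rH^4(X',\Q)$.

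Let $\wt T\to T$ be the normal $W$-cover that trivializes the monodromy. The period map extends to $\wt T$. Its value at the point $0$ over $X$ makes $L$ a Hodge lattice, and we define $N$ and $R$ as in the introduction.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Laza}, \cite{Loo}}]\label{thm:Laza}
Cubic fourfolds with at worst simple singularities are GIT stable. The period map identifies their moduli space with the open subset of the period space where $N$ has no vector of square $2/3$. The cubic is smooth exactly when $N$ also has no roots.
\end{theorem}

Consider the period map on the part of $\wt T$ lying over a slice transverse to the orbit of $X$. It is quasi-finite by the theorem, and it is unramified at smooth and at one-nodal cubics \cite{Voi}. By purity of the branch locus it is \'etale. So the period map on $\wt T$ is a submersion, and the singular members form the hypersurfaces $r^\perp$, for $r$ a root of $N$. In particular every root of $N$ is a vanishing cycle, and Lemma \ref{lem:roots} applies to $V\subset N$.

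We also note that a general cubic containing a given plane or cubic cone $Z$ is smooth, by Bertini's theorem. If $Z\subset X$, we can therefore smooth $X$ while keeping $Z$. It follows that the class of $Z$ in $L^\vee/V$ lies in $\ol R$, and that it comes from a vector of square $8/3$ when $Z$ is a plane.

\subsection{The Albanese sheaf}\label{sec:Alb}

A Lagrangian fibration of a hyperk\"ahler manifold over $\bbP^n$ has no multiple fibers in codimension one, by \cite[Theorem 1.1]{KOS} or \cite[Theorem 1.5]{KV}. In OG10 type its smooth fibers are principally polarized \cite[Theorem 2.2]{MO}. For fibrations associated to smooth cubics both facts are part of the construction.

Hence, for projective $M$ of OG10 type, \cite[Corollary 2.14, Proposition 6.2, Theorem 6.6]{DMS} apply. They say that $\Gamma$ is tcf, and that the inclusion $\Gamma\subset\Omega^1_B$ is isomorphic to $\rR^1f_*\Z\subset\rR^1f_*\sO_M$.

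\section{Class groups of hyperplane sections}\label{sec:local}

Throughout this section, $Y$ is a hyperplane section of a cubic fourfold $X$ with at worst simple singularities. We write $h$ also for the class of a hyperplane section of $Y$, and we study
\[
D(Y)=\rH_4(Y,\Z)/\Z h .
\]
The main result is Proposition \ref{prop:linear}.

\subsection{Generators}

\begin{lemma}
The threefold $Y$ is normal, and its general hyperplane section has at worst du Val singularities. If $X$ is smooth, then $Y$ has isolated singularities.
\end{lemma}

\begin{proof}
Write $X=\{g+x_0q=0\}$ and $Y=\{x_0=g=0\}$. Then $\Sing Y\cap\{q=0\}\subset\Sing X$. So $\Sing Y$ has dimension at most one, and it is finite if $X$ is smooth.

A normal cubic surface has du Val singularities unless it has a triple point. A hyperplane cuts out a triple point at a double point of $Y$ only if it is a component of the tangent cone, and a general hyperplane is not of this kind. So if the claim failed, $Y$ would have a curve of triple points, hence a line of vertices. A zero of $q$ on this line would be a singular point of $X$ with Hessian of rank at most $2$. A simple fourfold singularity has Hessian of rank at least $3$.
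\end{proof}

\begin{lemma}\label{lem:types}
The group $\rH_3(Y,\Z)$ is torsion free, and $Y$ is of one of the following types.
\begin{itemize}
\item[(I)] $D(Y)$ is generated by the classes of planes (we allow $D(Y)=0$).
\item[(II)] $Y$ is not of type \textup{(I)}, and $D(Y)$ is generated by one cubic cone. Moreover, either $2D(Y)=0$ or $Y$ has isolated singularities.
\end{itemize}
\end{lemma}

\begin{proof}
The smooth case is clear. If $Y$ is a cone over a du Val cubic surface $S$, then $\rH_3(Y)=\rH_1(S)=0$, and $\rH_4(Y)=\rH_2(S)$ is generated by cones over lines.

Otherwise $Y=\{xg_2+g_3=0\}$, where $g_2,g_3$ are coprime forms on $\bbP^3$. Put $Q=\{g_2=0\}$ and $C=\{g_2=g_3=0\}$. Let $Z\subset Y$ be the cone over $C$. Projection gives $Y\setminus Z\simeq\bbP^3\setminus Q$. Consider the exact sequence
\[
\rH_4(Z)\to\rH_4(Y)\to\rH_4^{\mathrm{BM}}(\bbP^3\setminus Q)\to\rH_3(Z)\to\rH_3(Y)\to\rH_3^{\mathrm{BM}}(\bbP^3\setminus Q).
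\]
Since $\rH_3(Q)=0$, the third group is generated by the image of $h$. The groups $\rH_3(Z)=\rH_1(C)$ and $\rH_3^{\mathrm{BM}}(\bbP^3\setminus Q)\subset\rH_2(Q)$ are free. Hence $\rH_3(Y)$ is free, and $D(Y)$ is generated by the components of $Z$.

The cone over a planar component of $C$ is part of a hyperplane section of $Y$. So its class in $D(Y)$ is zero or, up to sign, that of a plane. Also $[Z]=2h$. If $C$ has at most one nonplanar component, counted with multiplicity, then $Y$ is of type (I). As $\deg C=6$, the only other possibility is that $C$ is a sum $C_1+C_2$ of twisted cubics. Then the cone over $C_1$ generates $D(Y)$, and $2D(Y)=0$ if $C_1=C_2$.

Suppose that $C_1\neq C_2$. Apart from the center of projection, the singular points of $Y$ lie over the finitely many singular points of $C$, and satisfy $x\,dg_2+dg_3=0$. If there were infinitely many, then $dg_2$ and $dg_3$ would both vanish at a point of $C$. This point would have multiplicity at least $4$, which is impossible on a union of two smooth curves.
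\end{proof}

\subsection{Restriction to a cubic surface}

Let $S$ be the geometric generic member of a general pencil of hyperplane sections of $Y$. Its divisor classes are identified with those of a general complex member. Let $\wt S$ be its minimal resolution, and put
\[
E=\Pic(\wt S)/\Z K_{\wt S},\qquad a\cdot a'=\tfrac13\deg a\,\deg a'-(a,a')_{\wt S}.
\]
Then $E\simeq E_6^\vee$. Its nonzero vectors of square at most $2$ are the $72$ roots and, up to sign, the $27$ \emph{line classes}, which have square $4/3$. The product of a root and a line class is $0$ or $\pm1$. Two distinct line classes have product $1/3$ or $-2/3$, and in the second case the negative of their sum is a line class. It follows that
\begin{equation}\label{eq:diff}
a^2\le2,\quad a'^2\le2,\quad a\cdot a'>0\quad\Longrightarrow\quad(a-a')^2\le2 .
\end{equation}
The exceptional curves are the simple roots of a root lattice $V_S\subset E$, and we use the notation of \S\ref{sec:roots} for this pair. The absolute Galois group $G$ of $\bbC(\bbP^1)$ acts on $E$ and permutes these simple roots.

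\begin{lemma}\label{lem:restriction}
We have $\Cl(Y)=\rH_4(Y,\Z)$, and restriction embeds $D(Y)$ in $(E/V_S)^G$. Distinct planes have distinct classes in $D(Y)$. Every $G$-invariant line class is, modulo $V_S$, the restriction of a plane in $Y$.
\end{lemma}

\begin{proof}
The base curve $C$ of the pencil is a smooth plane cubic, so all members of the pencil are integral. Blowing up $C$ shows that $\Cl(Y)$ is the class group of the generic member. This group embeds in $\Cl(S)$ by Hilbert's Theorem 90. For a general complex member we have $\Cl(S)=\rH_2(S,\Z)$, so the embedding factors through the cycle map $\Cl(Y)\to\rH_4(Y,\Z)$. The cycle map is surjective by Lemma \ref{lem:types}, which proves the first claim. The second holds because $S$ has only finitely many lines, so no two of them are linearly equivalent.

A line class is effective of degree one, so it determines a line on $S$. If the class is invariant, we obtain a family of lines $\ell_t\subset S_t$ over $\bbP^1$. The map $t\mapsto\ell_t\cap C$ is constant, since $C$ has genus one. So the lines sweep out a cone with vertex on $C$. This cone does not contain $C$, because $Y$ does not contain the plane of $C$. It therefore meets the general hyperplane of the pencil in the single line $\ell_t$, and it is a plane.
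\end{proof}

For $z\in D(Y)$, let $a(z)\in E$ be the reduced representative of the restriction of $z$. It is $G$-invariant, by uniqueness. We call $z$ \emph{short} if $a(z)^2\le2$. Equivalently, the restriction of $z$ has some representative of square at most $2$.

Planes are short. So are cubic scrolls and cubic cones, because a twisted cubic on $S$ gives a root of $E$. If $Y$ is of type (II) with isolated singularities, then $V_S=0$. In that case $D(Y)\simeq\Z$, and its short elements are $0$ and the two generators.

\begin{lemma}\label{lem:limit}
Let $Y_n$ be hyperplane sections of cubics in $T$ that converge to $Y$. Let $Z_n\subset Y_n$ be effective $2$-cycles that converge to $Z\subset Y$. If all $Z_n$ are short, then so is $Z$.
\end{lemma}

\begin{proof}
Cut with a hyperplane that is general for all these data. We obtain du Val cubic surfaces $S_n$ converging to $S$. By simultaneous resolution, for large $n$ the specialization map $\rH_2(S_n,\Z)\to\rH_2(S,\Z)$ lifts to an isometry $\Pic(\wt S_n)\to\Pic(\wt S)$ preserving the canonical class.
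\end{proof}

\subsection{Relations}

\begin{proposition}\label{prop:linear}
Let $Y$ be of type \textup{(I)}.
\begin{enumerate}
\item Every nonzero short element of $D(Y)$ has the form $\pm P$ or $P-P'$, for planes $P,P'\subset Y$.
\item Let $\varphi$ be a $\Q$-valued function on the planes in $Y$. Assume that $\varphi(P_1)+\varphi(P_2)+\varphi(P_3)=0$ whenever $P_1+P_2+P_3=0$ in $D(Y)$. Then $\varphi$ extends to a homomorphism $D(Y)\to\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $u=a(z)$. If $u^2=4/3$, apply Lemma \ref{lem:restriction}. Suppose that $u$ is a root. We claim that $u\cdot\ell\neq0$ for some invariant line class $\ell$.

For each plane $P$, the vectors $a(P)$ and $-a(-P)$ are invariant line classes in the same coset of $V_S$. If the claim fails, then
\[
0=u\cdot\big(a(P)+a(-P)\big)=u_{V_S}\cdot a(P)_{V_S}+u_{V_S}\cdot a(-P)_{V_S}.
\]
By (R2), $a(P)$ has zero component in each irreducible summand of $V_S$ in which $u$ has a nonzero one. But $u$ is an integral combination of the $a(P)$ and an element of $V_S$. So every component of $u_{V_S}$ lies in $V_S$, and $u_{V_S}=0$ by (R1). Now $u$ is orthogonal to $V_S$ and to all $a(P)$, hence to itself. This proves the claim.

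The reflection of $\ell$ in $u$ is another invariant line class. Thus $u$ is a difference of two invariant line classes, and $z$ is a difference of two planes.

(2) We proceed in three steps.

\emph{Step 1: extension to short elements.} Put $\varphi(0)=0$ and $\varphi(-P)=-\varphi(P)$. If $a(z)$ is a root, put $\varphi(z)=\varphi(P)-\varphi(P')$, for any planes with $z=P-P'$. We check that this is well defined.

Let $z=P_1-P_1'=P_2-P_2'$ with $P_1\neq P_2$. Put $\ell_i=a(P_i)$ and $\ell_i'=\ell_i-a(z)$. By (R1), $\ell_i'$ is shortest in the coset of $P_i'$, so it is an invariant line class. We have $\ell_2\cdot(\ell_1-\ell_1')=\ell_2\cdot a(z)=1$, which forces $\ell_2\cdot\ell_1'=-2/3$. Hence $-\ell_2-\ell_1'=-\ell_1-\ell_2'$ is an invariant line class. It comes from a plane $P_3$, and
\[
\varphi(P_2)+\varphi(P_1')=-\varphi(P_3)=\varphi(P_1)+\varphi(P_2').
\]

\emph{Step 2: if $z,z'$ are short and $a(z)\cdot a(z')>0$, then $z-z'$ is short and $\varphi(z-z')=\varphi(z)-\varphi(z')$.} Shortness follows from \eqref{eq:diff}. Suppose first that $z$ or $z'$ has degree prime to $3$. Up to sign and order, the triple $z,-z',z'-z$ then consists of three planes or has the form $P,-P',P'-P$. So the identity holds by assumption or by Step 1.

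Otherwise $u=a(z)$ and $u'=a(z')$ are roots, and we may assume that $u\cdot u'=1$. By the proof of (1), $u=\ell-\ell'$ for invariant line classes, which come from planes $P,P'$. Either $u'\cdot\ell=1$ or $u'\cdot\ell'=-1$. Accordingly, $\ell-u'$ or $\ell'+u'$ is an invariant line class, which comes from a plane $P''$. Then $z'$ and $z-z'$ are $P-P''$ and $P''-P'$ in some order, and Step 1 applies.

\emph{Step 3: linearity.} Let $z\neq0$ be short and torsion. Then $a(z)$ and $a(-z)$ lie in $V_S\otimes\Q$, and their product is positive by (R2). By Step 2, $2z$ is short and $\varphi(2z)=2\varphi(z)$. There are only finitely many short elements, so iterating gives $\varphi(z)=0$.

Write $\ol z$ for the projection of $a(z)$ to $V_S^\perp$. The map $z\mapsto\ol z$ is additive, and its kernel is the torsion subgroup. Choose a linear form $\lambda$ that does not vanish on any nonzero $\ol z$ with $z$ short. Call a short element $z$ positive if $\lambda(\ol z)>0$. Call it decomposable if $z=z_1+z_2$ with $z_1,z_2$ positive and $\varphi(z)=\varphi(z_1)+\varphi(z_2)$.

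Let $z,z'$ be positive and indecomposable, with $\ol z\cdot\ol z'>0$. By (R2), Step 2 applies to them. Neither $z-z'$ nor $z'-z$ can be positive, so $z-z'$ is torsion. Hence $\ol z=\ol z'$ and $\varphi(z)=\varphi(z')$. The distinct projections of positive indecomposable elements therefore have pairwise nonpositive products. As they lie in an open half-space, they are linearly independent.

So some homomorphism $D(Y)\to\Q$ agrees with $\varphi$ on all positive indecomposable elements. By induction on $\lambda$ it agrees with $\varphi$ on all positive elements, and hence on all short elements.
\end{proof}

\section{The universal hyperplane section}\label{sec:global}

Let $X$ have at worst simple singularities, and keep the notation of \S\ref{sec:periods}. Let $p\colon\sY\to B=(\bbP^5)^\vee$ be the universal hyperplane section, and put $\Lambda=\rR^3p_*\Z$. This section proves the following theorem.

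\begin{theorem}\label{thm:cubic}
The sheaf $\Lambda$ is tcf, and there is an exact sequence
\[
0\to\rH^1(B,\Lambda)\to L\to F(N)\to\rH^2(B,\Lambda)\to0 .
\]
\end{theorem}

For $z\in D(Y_b)$, we write $z_X$ for its image in $L^\vee/V$.

\subsection{The hyperplane of a class of square four}

\begin{lemma}\label{lem:smooth}
Assume that $X$ is smooth.
\begin{enumerate}
\item The map $D(Y_b)\to N$ is injective, and $z_X^2=2a(z)^2$. In particular, $z$ is short if and only if $z_X\in R$.
\item A vector $v\in N$ of square $4$ comes from $D(Y_b)$ for at most one $b\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here $V_S=0$. Two planes in $Y_b$ are equal, meet in a line, or meet in a point. Their product in $L^\vee$ is then $8/3$, $-4/3$ or $2/3$, and their product in $E$ is $4/3$, $-2/3$ or $1/3$. A cubic cone has square $4$ in $L^\vee$ and square $2$ in $E$. The claim follows from Lemmas \ref{lem:types} and \ref{lem:restriction}.

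(2) Suppose that $v$ comes from $Y=X\cap\{x_0=0\}$. We first find a $3\times3$ matrix $A$ of linear forms with $Y=\{\det A=0\}$, whose first two rows drop rank along a surface of class $\pm v$. In type (II), take the two rows that define the cubic cone and complete them. In type (I), Proposition \ref{prop:linear} gives $v=P-P'$, and the two planes meet in a point. In suitable coordinates the equation of $Y$ lies in $(x_1,x_2)(x_3,x_4)$. It is therefore the determinant of a matrix
\[
A=\begin{pmatrix}0&x_1&x_2\\x_3&*&*\\x_4&*&*\end{pmatrix}.
\]
The first two rows define the union of $P$ and the quadric residual to $P'$ in $\{x_3=0\}$, as required.

Write $X=\{x_0q+\det A=0\}$. Let $\mathsf S=\bbC[x_0,\dots,x_5]$, and let $I\subset\mathsf S$ be generated by $x_0$, $q$ and the $2\times2$ minors of $A$. A common zero of $I$ would be a singular point of $X$, so $\mathsf S/I$ is Artinian. Hence the ideal of minors has the generic codimension $4$. By \cite{GN} it is Gorenstein with $h$-vector $(1,4,1)$, and $x_0,q$ is a regular sequence modulo it. So $\mathsf S/I$ is Gorenstein with Hilbert function $(1,5,5,1)$.

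The tangent space to the Hodge locus of $v$ is a hyperplane in $\mathsf S_3$. It contains $I_3$, because $v$ stays algebraic when $x_0$, $q$ and $A$ vary. So it equals $I_3$. Suppose that $v$ also comes from a hyperplane $\{l=0\}$. Then $v$ stays algebraic when we add a multiple of $l$ to the equation of $X$, so $l\,\mathsf S_2\subset I_3$. Gorenstein duality gives $l\in I_1=\bbC x_0$.
\end{proof}

\subsection{Global sections}

Let $\sQ\subset\rR^4p_*\Q$ be the subsheaf with stalks $\Hom(D(Y_b),\Q)$. Recall $F^0$ and $\ol R$ from Lemma \ref{lem:roots}.

\begin{proposition}\label{prop:sections}
For every $\varphi\in F^0$ there is a unique $s^\varphi\in\rH^0(B,\sQ)$ such that
\begin{equation}\label{eq:sphi}
s^\varphi_b(z)=\varphi(z_X)\quad\text{for all $b\in B$ and all short $z\in D(Y_b)$ with $z_X\in\ol R$.}
\end{equation}
The map $\varphi\mapsto s^\varphi$ is an isomorphism $F^0\simeq\rH^0(B,\sQ)$. Moreover, every element of $\ol R$ equals $z_X$ for some $b$ and some short $z\in D(Y_b)$.
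\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Condition \eqref{eq:sphi} applies to planes and cubic cones, so it determines $s^\varphi_b$. Suppose that $Y_b$ is of type (I). By Lemma \ref{lem:roots} and Proposition \ref{prop:linear}(2), the function $P\mapsto\varphi(P_X)$ extends to a homomorphism $s_b^\varphi$. It satisfies \eqref{eq:sphi} by Proposition \ref{prop:linear}(1) and Lemma \ref{lem:roots}. In type (II) with $2D(Y_b)=0$, the zero map satisfies \eqref{eq:sphi}, since $\varphi$ is odd. In the remaining case $D(Y_b)\simeq\Z$, and \eqref{eq:sphi} only prescribes the value on a generator.

We check that these stalks form a section. Extend $s^\varphi_b$ to a section $\sigma$ near $b$. If $\sigma\neq s^\varphi$ in every neighborhood of $b$, there are points $b_n\to b$ and planes or cubic cones $Z_n\subset Y_{b_n}$ with $\sigma(Z_n)\neq\varphi((Z_n)_X)$. By compactness of the Chow variety, we may assume that the $Z_n$ converge to a cycle $Z\subset Y_b$. For large $n$ we have $\sigma(Z_n)=s^\varphi_b(Z)$ and $(Z_n)_X=Z_X$. Since $Z$ is short by Lemma \ref{lem:limit}, this contradicts \eqref{eq:sphi}.

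\emph{Step 2: every element of $\ol R$ occurs.} Let $v\in R$ have square $8/3$ or $4$. It is primitive in $L^\vee$ and is not proportional to a root. Let $\wt T_v\subset\wt T$ be the locus where $X_t$ is smooth and $v$ is a Hodge class. By \S\ref{sec:periods}, it is connected and dense in the smooth hypersurface $v^\perp$. For very general $t\in\wt T_v$, the cubic $X_t$ is a very general member of $\sC_8$ or $\sC_{12}$. So it contains a plane or a cubic scroll, necessarily of class $\pm v$.

Now take limits and apply Lemma \ref{lem:limit}. For every $t\in v^\perp$, we find a short effective cycle of degree at most $3$ in a hyperplane section of $X_t$, whose class is the image of $\pm v$. The case $t=0$ proves the last assertion, and with it the injectivity of $\varphi\mapsto s^\varphi$.

\emph{Step 3: surjectivity for smooth $X$.} Let $s\in\rH^0(B,\sQ)$. By Step 2, a vector of square $8/3$ is $\pm P$ for a plane $P$, which is unique. The hyperplanes containing $P$ form a connected set, so $\varphi(\pm P)=\pm s_b(P)$ does not depend on $b$. By Step 2 and Lemma \ref{lem:smooth}, a vector $v$ of square $4$ equals $z_X$ for a unique pair $(b,z)$. Put $\varphi(v)=s_b(z)$ and $\varphi(0)=0$.

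Consider three nonzero vectors of $R$ with sum zero, not all of square $4$. Reducing modulo $L$ shows that, up to sign and order, they are $P,P',P''$ or $P,-P',v$. The intersection number of $P$ and $P'$ is $-1$ in the first case and $1$ in the second. So these planes meet, and they lie in a common $Y_b$. All three values of $\varphi$ are then computed by the homomorphism $s_b$, and their sum is zero. Thus $\varphi\in F^0$ and $s=s^\varphi$.

\emph{Step 4: surjectivity in general.} Let $s\in\rH^0(B,\sQ)$. Since $B$ is compact, after shrinking $T$ we can extend $s$ to a section of the corresponding sheaf on $B\times T$. By Step 3 it gives a function $\varphi_t$ for each $t\in\wt T$ with $X_t$ smooth.

Let $v\in R$ have square $8/3$ or $4$. The value $\varphi_t(v)$ is computed on the cycles of Step 2, and every sequence of such cycles has a convergent subsequence. So $\varphi_t(v)$ is locally constant on $\wt T_v$, hence constant. Call it $\varphi(v)$, and let $\varphi$ vanish on $0$ and on the roots. The function $\varphi$ is odd. It is $W$-invariant, because $s$ is defined over $T$.

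We check the relation for nonzero $u,v,w\in R$ with sum zero, not all of square $4$. Suppose first that $w$ is a root. Then $u\cdot w+v\cdot w=-2$, and we may assume that $u\cdot w\ge-1$. If $u\cdot w=-1$, then $-v$ is the reflection of $u$ in $w$, so $\varphi(u)+\varphi(v)=0$. Otherwise $v^2\le4$ forces $u$ to be a root orthogonal to $w$. Then $v$ is $W$-conjugate to $-v$, and all three values vanish.

Suppose next that none of the three is a root. We may assume that $u^2=v^2=8/3$ and $u\cdot v\in\{-4/3,-2/3\}$. Every root $r$ satisfies $|r\cdot u|\le1$ and $|r\cdot v|\le1$, since $N$ has no vector of square $2/3$. The eigenvalues of the Gram matrix of $u,v$ are at least $4/3$, so the projection of $r$ to their span has square at most $3/2$. Thus this span contains no root, and $\wt T_u\cap\wt T_v$ is nonempty. The relation holds for $\varphi_t$ with $t$ in this set, hence for $\varphi$.

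So $\varphi\in F^0$. Finally, let $Z\subset Y_b$ be a plane or a cubic cone. Smoothing $X$ while keeping $Z$ shows that $s_b(Z)=\varphi(Z_X)$. Hence $s=s^\varphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cubic}}

Put $\sY'=\sY\times_XX'$, where $c\colon X'\to X$ is the collapsing map. This is a topological $\bbP^4$-bundle over $X'$, hence a compact oriented manifold. Let $p'\colon\sY'\to B$ be the projection, with fibers $Y_b'=c^{-1}(Y_b)$. The complex $\sK=\rR p'_*\Z$ is constructible, since $\rR c_*\Z$ is.

The nontrivial fibers of $c$ are homotopy equivalent to bouquets of $4$-spheres. Hence $\sH^3\sK=\Lambda$, the group $\rH_3(Y_b')=\rH_3(Y_b)$ is free, and there is an exact sequence
\begin{equation}\label{eq:Yprime}
\bigoplus_{x\in Y_b\cap\Sing X}V_x\to\rH_4(Y_b',\Z)\to\rH_4(Y_b,\Z)\to0 .
\end{equation}
By the Lefschetz hyperplane theorem, the classes $1$ and $h$ give $\tau_{\le2}\sK=\Z_B\oplus\Z_B[-2]$.

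\emph{The tcf property.} Let $b$ be a general point of a divisor in $B$, and take a general line through $b$. Then $Y_b$ has isolated singularities. So $\rH^3(Y_b,\Z)$ embeds in the cohomology of a nearby smooth fiber, with torsion-free cokernel. The total space over the line is the blow-up of $X$ along a smooth surface that avoids $\Sing X$. It is a rational homology manifold, so the local invariant cycle theorem \cite{BBD} applies to it. Thus $\rH^3(Y_b,\Z)$ is the group of monodromy invariants, and $\Lambda$ is tcf outside a subset of codimension two.

By \cite[Lemmas 2.7 and 2.10]{DMS}, it remains to show that $\sH^0i^!\Lambda=\sH^1i^!\Lambda=0$ when $i$ is the inclusion of a smooth stratum of codimension $d\ge2$. Verdier duality gives $(\sH^ki^!\sK)_b=\rH_{6+2d-k}(Y_b',\Z)$. This group vanishes for $k<2d$. For $k=2d$ it is identified with $(\sH^{2d}i^!\Z_B)_b$, because $Y_b$ is integral. Since $\sH^ki^!\tau_{\le2}\sK$ vanishes for $k\neq2d,2d+2$, we get $\sH^ki^!\tau_{\ge3}\sK=0$ for $k\le4$. The required vanishing follows.

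\emph{The exact sequence.} By the projective bundle formula, $\sY'$ has no odd cohomology. The same formula shows that $\rH^k(B,\tau_{\le2}\sK)\to\rH^k(\sY',\Z)$ is injective for $k=4,6$, with cokernel $\rH^4(X',\Z)$ for $k=4$. So $\rH^4(B,\tau_{\ge3}\sK)=\rH^4(X',\Z)$ and $\rH^5(B,\tau_{\ge3}\sK)=0$. We obtain
\[
0\to\rH^1(B,\Lambda)\to\rH^4(X',\Z)\to\rH^0(B,\sH^4\sK)\to\rH^2(B,\Lambda)\to0 .
\]
Let $\sQ'$ be the kernel of the map $\sH^4\sK\to\sH^6\sK=\Z_B$ given by cup product with $h$. The induced map $\rH^4(X',\Z)\to\Z$ is surjective with kernel $L$. So we may replace the middle arrow by $L\to\rH^0(B,\sQ')$, and it remains to identify $\rH^0(B,\sQ')$ with $F(N)$.

A section of $\sQ'_\Q$ defines a functional on each $V_x$, since the hyperplanes through $x$ form a connected set. After we subtract a unique $y\in V_\Q$, these functionals vanish, and by \eqref{eq:Yprime} the section then lies in $\sQ$. Proposition \ref{prop:sections} and Lemma \ref{lem:roots} now give
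\[
\rH^0(B,\sQ'_\Q)=\rH^0(B,\sQ)\oplus V_\Q\simeq F^0\oplus V_\Q=F(N)_\Q ,
\]
compatibly with the maps from $L$.

We compare the integral structures. Let $s$ correspond to $\varphi$. If either is integral, then $y$ is integral on $V$, and we assume this. The section $s$ is integral if and only if it takes integer values on every $\rH_4(Y'_b,\Z)$. Let $z\in D(Y_b)$ be short, and suppose that $z_X$ is the image of $v\in R$. By \eqref{eq:sphi}, the value of $s$ on any lift of $z$ differs from $\varphi(v)$ by an element of $y\cdot V\subset\Z$. Such elements $z$ generate each $D(Y_b)$, and every $v\in R$ occurs. So $s$ is integral if and only if $\varphi$ is. \qed

\section{Beauville--Mukai systems in degree two}\label{sec:K3}

Here we treat the periods that Theorem \ref{thm:Laza} omits. Let $L$ be a Hodge lattice as in \S\ref{sec:periods}, and suppose that $N$ contains a vector $\delta$ of square $2/3$.

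Then $\delta^\perp\simeq A_1\oplus E_8^2\oplus U^2$, and $L$ is the unique even overlattice of index two of $\delta^\perp\oplus\Z\,3\delta$ \cite{Has,Laza}. By surjectivity of the period map, there is a K3 surface $S$ with a nef class $\xi$ of square $2$ such that $\delta^\perp$ is Hodge isometric to $\xi^\perp\subset\rH^2(S,\Z)$, with the sign reversed. The system $B=|2\xi|\simeq\bbP^5$ is base point free. Let $p\colon\sC\to B$ be its universal curve.

\begin{theorem}\label{thm:K3}
There is an exact sequence
\[
0\to\rH^1(B,\rR^1p_*\Z)\to L\to F(N)\to\rH^2(B,\rR^1p_*\Z)\to0 ,
\]
whose first map is the Leray embedding into $\xi^\perp\subset L$.
\end{theorem}

\begin{proof}
\emph{Step 1: additive functions.} The universal curve is a $\bbP^4$-bundle over $S$. As in \S\ref{sec:global}, or as in \cite[\S7]{Mar14}, we obtain
\[
0\to\rH^1(B,\rR^1p_*\Z)\to\rH^2(S,\Z)\to\rH^0(B,\rR^2p_*\Z)\to\rH^2(B,\rR^1p_*\Z)\to0 .
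\]
Let $\sE$ be the set of classes $D$ such that $D$ and $2\xi-D$ are effective or zero. Let $\Add$ be the group of functions $\psi\colon\sE\to\Z$ with $\psi(D+D')=\psi(D)+\psi(D')$ whenever all three classes lie in $\sE$.

We claim that $\rH^0(B,\rR^2p_*\Z)=\Add$. A section $s$ gives a locally constant function $(C,C')\mapsto s_{C+C'}(C)$ on the connected space $|D|\times|2\xi-D|$. Its value defines $\psi(D)$. Conversely, $\psi$ gives a functional on the components of each fiber, and additivity says that these functionals are compatible with specialization.

Evaluation at $\xi$ maps $\rH^2(S,\Z)$ onto $\Z$. So we may replace the middle arrow by $\xi^\perp\to\Add_0$, where $\Add_0$ is defined by $\psi(\xi)=0$.

\emph{Step 2: removing $\delta$.} The vector $\delta$ is primitive in $L^\vee$. So $L\to F(N)$ has the same kernel and cokernel as the map from $\delta^\perp$ to the group of those $\varphi\in F(N)$ with $\varphi(\delta)=0$. We identify this group with $F(N')$, where
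\[
N'=N/\Z\delta=\NS(S)/\Z\xi .
\]
Here a class $D$ of degree $d=D\cdot\xi$ has square $d^2/2-(D,D)_S$ in $N'$.

The lifts of $v\in N'$ to $N$ have squares $v^2+k^2/6$, where $k$ runs over the integers with the parity of $\deg v$. So $R(N)$ maps onto $R(N')$, and its fibers are unbroken strings in the direction of $\delta$. A function $\varphi\in F(N)$ with $\varphi(\delta)=0$ is constant on these strings. Every triple in $R(N')$ with sum zero lifts to such a triple in $R(N)$, with $k$ equal to $(0,0,0)$ or $(1,-1,0)$. This lift has all squares equal to $4$ only if the given triple does. Since projection does not increase squares, the defining relations on the two sides correspond. It remains to show that $\Add_0\simeq F(N')$, compatibly with the maps from $\xi^\perp$ up to sign.

\emph{Step 3: the map $\Add_0\to F(N')$.} Each $v\in R(N')$ has a unique representative $D_v$ of degree $1$ or $2$. Both $D_v$ and $2\xi-D_v$ have self-intersection at least $-2$, so $D_v\in\sE$ by Riemann--Roch. Put $\varphi(v)=\psi(D_v)$.

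Let $u+v+w=0$. If two of the degrees are odd, then $D_u+D_v+D_w=2\xi$, and the relation follows. Otherwise all degrees are even, and we may assume that $u^2\le2$. Then $u$ is the class of $\pm\rho$, where $\rho$ has degree zero and is effective or zero. For the plus sign, $D_u=\xi+\rho$ and $\rho+D_v+D_w=2\xi$, which gives the relation. The case $\rho=0$ shows that $\varphi$ is odd on vectors of even degree, and this handles the minus sign.

The values of $\psi$ on irreducible curves of degree at most $2$ are values of $\varphi$. A component of degree $3$ or $4$ is residual to a sum of such curves. Hence an element of $(\Add_0)_\Q$ is zero, or integral, as soon as its image is. So it suffices to prove surjectivity over $\Q$.

\emph{Step 4: surjectivity.} Apply Lemma \ref{lem:roots} to $N'$. Its root lattice $V$ is spanned by the curves of degree zero. Linear functions lie in the image, so we may take $\varphi\in F^0$. Every component $C$ of a member of $|2\xi|$ has its class in $\ol R$. This follows from $(C,C)_S\ge-2$ if $\deg C\le2$, and from the residual curve otherwise. Put $\psi(C)=\varphi(C)$, and extend $\psi$ linearly to sums of such components.

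We claim that $\psi$ vanishes on every member of $|2\xi|$. The positive degrees of the components form a partition of $4$. For $(4)$, $(3,1)$ and $(2,2)$ the claim holds because $\varphi$ is odd. For $(2,1,1)$ it is Lemma \ref{lem:roots}.

For $(1,1,1,1)$, choose representatives $u_1,\dots,u_4$ modulo $V$ such that $u_1,-u_2,-u_3,-u_4$ are reduced. Their squares are at most $5/2$. Since $\sum\ol u_j=0$, we may assume that $\ol u_1\cdot\ol u_2\le0$. Then $u_1\cdot u_2\le0$ by (R2). So $(u_1+u_2)^2$ is an even integer that is at most $5$, and $u_1+u_2\in R(N')$. Lemma \ref{lem:roots} gives
\[
\varphi(u_1)+\varphi(u_2)=\varphi(u_1+u_2)=-\varphi(u_3)-\varphi(u_4),
\]
which proves the claim.

Two effective divisors with the same class in $\sE$ have a common residual curve. So $\psi$ descends to an additive function on $\sE$. A member of $|D_v|$ has either one component of positive degree or two components of degree one. Lemma \ref{lem:roots} therefore gives $\psi(D_v)=\varphi(v)$, and in particular $\psi(\xi)=0$.
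\end{proof}

\section{Twists of Lagrangian fibrations of OG10 type}\label{sec:twists}

We now show that every Lagrangian fibration of OG10 type is governed by one of the two models above. We then deduce the results of the introduction.

\subsection{Reduction to the models}

Call $f\colon M\to B$ \emph{split} if $\eta$ lies in a hyperbolic plane $U\subset\NS(M)$. Then $M$ is projective, and $\rH^2(M,\Z)$ is the orthogonal sum of $U$ and of $L$ with its sign reversed. A fibration associated to a smooth cubic $X$ is split, with $L\simeq\rH^4(X,\Z)_{\pr}$ \cite[Theorem 4.6, Corollary 4.7]{DMS}.

\begin{lemma}\label{lem:split}
\textup{(1)} Every Lagrangian fibration of OG10 type has a split twist with the same Hodge lattice $L$ and the same sequence \eqref{eq:exp}.

\textup{(2)} Two split fibrations with Hodge isometric lattices $L$ are birational over an isomorphism of their bases. Their sequences \eqref{eq:exp} are isomorphic.
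\end{lemma}

\begin{proof}
(1) The lattice $\rH^2(M,\Z)$ has discriminant $3$. So the primitive isotropic vector $\eta$ has divisibility one, and it lies in a hyperbolic plane $U$. The twists in $\Sha^0$ are hyperk\"ahler deformations of $M$ with periods $\sigma+t\eta$, where $\sigma$ is the symplectic form and $t\in\bbC$ \cite{AR,SV,Aba}. They have the same $L$ and the same sequence \eqref{eq:exp}. One of these periods is orthogonal to $U$.

(2) Extend the isometry to a Hodge isometry $g\colon\rH^2(M,\Z)\to\rH^2(M',\Z)$ with $g(\eta)=\eta'$. It preserves the positive cones, so it is a parallel transport operator by \cite{Ono}. By \cite[Theorem 1.6]{Mar11}, $g=w\circ\Phi_*$, where $\Phi$ is a birational map and $w$ is a product of reflections in prime exceptional divisors. Both $\Phi_*\eta$ and $\eta'=w(\Phi_*\eta)$ lie in the closed fundamental chamber of this reflection group, so they are equal.

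Thus $\Phi$ respects the fibrations. It is an isomorphism on general fibers, and it preserves the symplectic form up to a scalar. So it identifies the subsheaves $\Gamma\subset\Omega^1_B$ over a dense open set. These sheaves are tcf, so they agree everywhere.
\end{proof}

\begin{proposition}\label{prop:model}
Let $f\colon M\to B$ be split, and let $X$ be a cubic with at worst simple singularities and with the same Hodge lattice $L$. Then $B$ can be identified with $(\bbP^5)^\vee$ in such a way that $\rR^1f_*\Z\simeq\Lambda$. The two Leray embeddings of $\rH^1(B,\Lambda)$ in $L$ agree up to sign.
\end{proposition}

\begin{proof}
Let $J$ be the total space of the family of intermediate Jacobians of the smooth hyperplane sections of $X$.

\emph{Step 1: $J$ is not uniruled.} Let $\wt X\to X$ be a resolution that is an isomorphism over the smooth locus $X^\circ$. We apply the construction of \cite[Theorem 1.2]{LSV} to $\wt X$, as Sacc\`a does for a nodal cubic \cite[\S1]{Sac}. Through an algebraic correspondence, a class $\alpha\in\rH^1(\wt X,\Omega^3_{\wt X})$ defines a holomorphic $2$-form on any smooth compactification of $J$. The fibers of $J$ are isotropic for this form. At a smooth section $Y$, the induced map $\rH^0(Y,\sO_Y(1))\to\rH^1(Y,\Omega^2_Y)$ is multiplication by
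\[
\alpha|_Y\in\rH^1(Y,\Omega^3_{X^\circ}|_Y)\simeq\rH^1(Y,\Omega^2_Y(-1))\simeq\bbC .
\]
By Griffiths' description of $\rH^1(Y,\Omega_Y^2)$, this map is an isomorphism when $\alpha|_Y\neq0$.

Take $\alpha$ to be the pullback of a generator of $\rH^{3,1}(X)$. Its class in $\rH^4(X^\circ,\bbC)$ is nonzero, because $X$ is a rational homology manifold. Since $\rH^0(X^\circ,\Omega^4)=0$, its image in $\rH^1(X^\circ,\Omega^3)$ is nonzero as well. Now consider the twisted normal bundle sequence
\[
0\to\Omega^3_{X^\circ}\to T_{\bbP^5}(-3)|_{X^\circ}\to\sO_{X^\circ}\to0 .
\]
The sheaves $\sO(k)$ have no $\rH^1$ and no $\rH^2$ on $Y$. The same holds on $X^\circ$, as $X$ has depth four. By the Euler sequence, the middle term has no $\rH^0$ and no $\rH^1$ on either space. So the restriction $\rH^1(X^\circ,\Omega^3)\to\rH^1(Y,\Omega^3_{X^\circ}|_Y)$ is the isomorphism $\rH^0(\sO_{X^\circ})\to\rH^0(\sO_Y)$. Hence the $2$-form is generically nondegenerate, and $J$ is not uniruled.

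\emph{Step 2: comparison in a family.} Choose a disc $\Delta\subset\wt T$ centered at $0$. We require that $X_t$ is smooth for $t\neq0$, and that $\Delta$ contains a very general period. By local Torelli and \cite{Mat}, $f$ deforms to a family $\sM\to B\times\Delta$ of split fibrations with Hodge lattices $L_t=\rH^4(X_t,\Z)_{\pr}$. Let $\ol\sJ\to(\bbP^5)^\vee\times\Delta$ be a projective compactification of the family of intermediate Jacobians of the smooth hyperplane sections of the $X_t$.

By Lemma \ref{lem:split}, for general $t$ there is a birational map $\ol\sJ_t\dashrightarrow M_t$ that respects the fibrations. The relative cycle space of $\ol\sJ\times_\Delta\sM$ has countably many components. They are proper over $\Delta$ by Bishop's theorem, since the $M_t$ carry a continuous family of K\"ahler metrics. After shrinking $\Delta$ and making a finite base change, we therefore obtain a bimeromorphic map $\Phi\colon\ol\sJ\dashrightarrow\sM$ over $\Delta$ that respects the fibrations for general $t$.

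Since $\sM$ is smooth, every divisor contracted by $\Phi$ is ruled. By Step 1, $\Phi$ maps $J$ birationally onto $M$. So $\Phi$ is a local isomorphism at a general point of $J$, where both fibrations are submersions. The induced projective isomorphisms $(\bbP^5)^\vee\to B$ therefore converge to a local isomorphism as $t\to0$, and hence to a projective isomorphism. We use them to identify the bases.

\emph{Step 3: the sheaves.} The map $\Phi$ identifies $\rR^3p_*\Z$ with $\rR^1f_*\Z$ over the open subset of $B\times\Delta$ where both families are smooth. This subset is dense in each slice $B\times\{t\}$. Both sheaves are tcf on each slice, by Theorem \ref{thm:cubic} and \S\ref{sec:Alb}. So both are the pushforwards of their restrictions to this subset, and they are isomorphic on $B\times\Delta$.

Let $t$ be very general. Then $M_t$ is the fibration associated to $X_t$, which is the only birational model with a Lagrangian fibration \cite[Theorem 2]{Sac}. By \cite[Theorem 4.6]{DMS} and its proof, the Leray spectral sequences of $X_t$ and of $M_t$ both identify $\rH^1(B,\Lambda_t)$ with $L_t$. The two identifications differ by a Hodge isometry of $L_t$, which must be $\pm1$. By naturality of the Leray spectral sequence, the two embeddings at $t=0$ are their composites with the cospecialization map $\rH^1(B,\Lambda)\to\rH^1(B,\Lambda_t)$.
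\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:split} we may assume that $f$ is split. We claim that there is an exact sequence
\begin{equation}\label{eq:main}
0\to\rH^1(B,\Gamma)\to L\to F(N)\to\rH^2(B,\Gamma)\to0
\end{equation}
under which $\rH^1(B,\Gamma)\to\rH^1(B,\Omega^1_B)\simeq\bbC$ becomes the Hodge projection.

Suppose that $N$ has no vector of square $2/3$. Then \eqref{eq:main} follows from Theorem \ref{thm:Laza}, Proposition \ref{prop:model} and Theorem \ref{thm:cubic}. The assertion on the projection follows by comparing the Leray spectral sequences of $\Z_M$ and $\sO_M$.

Otherwise take $(S,\xi)$ as in \S\ref{sec:K3}. Consider the moduli space of semistable sheaves on $S$ with Mukai vector $\mathbf v=(0,2\xi,2)$, for a generic polarization. Its symplectic resolution $M'$ is of OG10 type, and $\rH^2(M',\Z)$ contains $\mathbf v^\perp$ as a Hodge sublattice \cite{PR}. The support map $M'\to|2\xi|$ is a Lagrangian fibration with isotropic class $\pm(0,0,1)$. Its lattice $L'$ therefore contains $\xi^\perp$. Comparing discriminants shows that $L'$ is the even overlattice of index two of $\delta^\perp\oplus\langle6\rangle$, so $L'\simeq L$. By Lemma \ref{lem:split} we may replace $M$ by $M'$.

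The general fibers of $M'$ are Picard varieties of the curves in $|2\xi|$. The only members of $|2\xi|$ that are multiples of a divisor are the doubles of members of $|\xi|$, and they have codimension three. By \cite[Theorem 5.8]{DMS} and its proof, the inclusions $\rR^1f_*\Z\subset\rR^1f_*\sO$ and $\rR^1p_*\Z\subset\rR^1p_*\sO$ are then both determined by the common variation of Hodge structure. So they are isomorphic. The claim now follows from Theorem \ref{thm:K3} and the equality $\rH^1(B,\rR^1p_*\sO)=\rH^2(S,\sO_S)$.

The first three isomorphisms of the theorem follow from \eqref{eq:main} and the cohomology sequence of \eqref{eq:exp}. Finally, both groups in the last isomorphism are extensions of $\Coker(L\to F(N))$ by $\Br_{\an}(R^\perp)$. The latter group is divisible, so both extensions split.
\end{proof}

\subsection{Smooth cubic fourfolds}

\begin{proof}[Proof of Theorem \ref{thm:B}]
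We first show that $F(N)=F(X)$. A hyperplane section of type (II) contains no plane, since all its surfaces have degree divisible by $3$. So the sections of type (II) are exactly those counted by $s(X)$. There are finitely many of them, by Lemma \ref{lem:smooth}(2).

Evaluating on planes and on the generators for sections of type (II) gives a map $F(N)\to F(X)$. Every vector of square $4$ lies in exactly one $D(Y_b)$. It is a difference of planes if $Y_b$ is of type (I), so the map is injective. Conversely, three planes with sum zero in $N$ meet pairwise in lines and form a section of $X$ by a $\bbP^3$. By Proposition \ref{prop:linear}, an element of $F(X)$ therefore defines a homomorphism on every $D(Y_b)$, and hence a function on $R$. Each defining relation of $F(N)$ takes place in a single $D(Y_b)$, by Step 3 of the proof of Proposition \ref{prop:sections}. So the map is surjective.

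By \cite[Theorems 3.9 and 3.11]{DMS}, there is a triangle $\Lambda\to\Lambda^\bullet\to\sQ'[-1]$ with $\rH^1(B,\Lambda^\bullet)=L$ and $\rH^2(B,\Lambda^\bullet)=0$. We have $\sA_{M/B}=\Omega^1_B/\Lambda$, and the inclusion $\Lambda\to\Omega^1_B$ factors through $\Lambda^\bullet$ \cite[Corollary 6.8 and proof of Lemma 3.18]{DMS}. The map $\Lambda^\bullet\to\Omega_B^1$ comes from $\Z_\sY\to\Omega_\sY^{\le1}$, so it induces the Hodge projection on $\rH^1$. Hence $\sA_{M/B}$ is the cone of $\Lambda^\bullet\to\Omega^1_B\oplus\sQ'[-1]$. Since $\rH^0(B,\sQ')=F(X)$, taking cohomology gives
\[
0\to\rH^0(B,\sA_{M/B})\to L\to\rH^{1,3}(X)\oplus F(X)\to\Sha(M/B)\to0 .
\]
Projecting to $\rH^{1,3}(X)$ yields the exact sequence of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) Here $N=\Z v$ and $F(X)=\Z$. If $v^2=8/3$, then $\rH^{2,2}(X,\Z)_{\pr}$ is generated by $3v$, which maps to $8$. If $v^2=4$, it is generated by $v$, which maps to $4$.

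(2) The lattice $N$ has rank at most $2$ and minimum at least $8/3$. The map $L\to\Hom(N,\Z)$ is surjective, since $N$ is primitive in $L^\vee$. If $R$ spans at most a line, then $R=\{0\}$ or $R=\{0,\pm v\}$ with $v$ primitive. In this case $\pi_0(X)=0$.

Otherwise $R$ contains a basis $e_1,e_2$ of $N$ with $0\le2e_1\cdot e_2\le e_1^2\le e_2^2$. Up to sign, the only other nonzero vector that can lie in $R$ is $e_1-e_2$. Hence $F(N)=\Hom(N,\Z)$, unless these three vectors all have square $4$. In that case $N\simeq A_2(2)$, $F(N)=\Z^3$, and the cokernel is $\Z$.

(3) By \cite[Theorem 1.12.4]{Nik}, $N$ embeds primitively in the unimodular summand $E_8^2\oplus U^2$ of $L$. For a very general period orthogonal to $N$, the lattice of Hodge classes in $L^\vee$ is exactly $N$. By Theorem \ref{thm:Laza}, this is the period of a smooth cubic $X$. The group $F(N)$ consists of all odd functions on $R$, so $\pi_0(X)=\Coker(N^\vee\to\Z^s)$.

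The lattices $A_2(2)$ and $E_8(2)$ are generated by their $3$ and $120$ pairs of vectors of square $4$. They give $\Z$ and $\Z^{112}$. Finally, let $N$ be generated by six orthogonal vectors $e_i$ of square $4$ together with $\frac12\sum e_i$. Its only nonzero vectors of square at most $4$ are the $\pm e_i$. They span a sublattice of index two, so $\pi_0(X)\simeq\Z/2$.
\end{proof}

\end{document}
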